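\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\fd}{\mathsf{fd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

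\title{Growth of topological complexity sequences beyond finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological complexity sequence of a group $G$ consists of the topological complexities $\TC^n(G)$ of its Milnor constructions. We prove that it is weakly increasing for every group. We show that $\TC^n(G)=2n$ for all $n$ if $G$ contains $\Z_p\times\Z_p$ or has infinite finitistic flat dimension, and that $\TC^n(G)=2n-O(\log n)$ if $G$ has torsion. The order of this error term is optimal. The asymptotic behavior of the sequence, previously known for finite groups, is thereby determined for every countable group that is not a counterexample to a conjecture of Talelli.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Farber \cite{F} introduced the \emph{topological complexity} $\TC(X)$ of a path-connected space $X$ to measure how discontinuous a motion planner in $X$ has to be. It is the least $k$ such that $X\times X$ is a union of $k+1$ open sets, over each of which the path fibration $X^{[0,1]}\to X\times X$ has a section. For a discrete group $G$, one puts $\TC(G)=\TC(BG)$. This number is infinite whenever the cohomological dimension $\cd(G)$ is infinite, which led Kishimoto and Minowa \cite{KM} to replace $BG$ by its finite stages. Write $E_nG$ for the join of $n+1$ copies of $G$, and $B_nG=E_nG/G$ for the $n$-th Milnor construction.

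\begin{definition}[\cite{KM}]
The numbers $\TC^n(G)=\TC(B_nG)$ for $n\ge1$ form the \emph{topological complexity sequence} of $G$. If $\cd(G)=\infty$, its \emph{growth function} is $\alpha_G(n)=|\{k\ge1\mid\TC^k(G)\le n\}|$.
\end{definition}

The basic estimate is \cite[Corollary 2.2]{KM}, which gives
\begin{equation}\label{basic}
\min\{n,\cd(G)\}\le\TC^n(G)\le2n.
\end{equation}

In this paper, we study the monotonicity and the growth of this sequence for arbitrary groups. Kishimoto and Minowa proved monotonicity when $\cd(G)=\infty$, and asked whether that hypothesis is needed \cite[Problem 5.1]{KM}. It is not.

\begin{theorem}\label{main 1}
The topological complexity sequence of every group is weakly increasing. If $G$ is nontrivial and $\cd(G)<n$, then
\[
\TC^n(G)=\max\{\TC(G),\cd(G)+1\}.
\]
\end{theorem}

We turn to the growth. From the nonimmersion theorem of Davis \cite{Da}, Kishimoto and Minowa deduced that $\alpha_G(n)/n\to1/2$ for a finite group of even order. Minowa \cite[Theorem 1.4]{M} has recently extended this to all nontrivial finite groups, by a $BP\langle2\rangle$-theoretic lower bound for lens spaces. Our next theorem gives the exact value of $\TC^n(G)$ for many groups, finite or not. We write $\hd$ for homological dimension, $\fd$ for flat dimension, and $\Z_p$ for the cyclic group of prime order $p$.

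\begin{theorem}\label{main 2}
Let $G$ be a group and $n\ge1$. Then $\TC^n(G)=2n$ in each of the following cases.
\begin{enumerate}
\item $G$ contains $\Z_p\times\Z_p$ for some prime $p$.
\item $G$ has a subgroup $H$ with $2n\le\hd(H)<\infty$.
\item There is a $\Z G$-module $M$ with $2n<\fd(M)<\infty$.
\end{enumerate}
\end{theorem}

The \emph{finitistic flat dimension} of $G$ is the supremum of the finite flat dimensions of $\Z G$-modules. If it is infinite, or if (1) holds, then $\alpha_G(n)=\lfloor n/2\rfloor$ for all $n$. In particular, \cite[Problem 5.4]{KM} has an affirmative answer.

For the remaining groups with torsion, we prove the following.

\begin{theorem}\label{main 3}
For each prime $p$, there is a constant $C_p$ such that every group $G$ with an element of order $p$ satisfies
\[
\TC^n(G)\ge2n-2(p^2-1)\log_pn-C_p\qquad(n\ge1).
\]
\end{theorem}

\begin{remark}
For projective spaces and lens spaces, the bounds in \cite{Da,M} are explicit, and we do not claim to improve them. The point of Theorem \ref{main 3} is that nothing is assumed about the position of $\Z_p$ in $G$. The comparison of $G$ with $\Z_p$ in \cite[Proposition 3.8]{KM} requires the normalizer of $\Z_p$ to centralize it. In a finite group, this holds for the least prime dividing the order. In $\Z_3\rtimes\Z$ with the nontrivial action, it holds for no subgroup of prime order.
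\end{remark}

Kropholler's class $\mathbf{LH}\mathfrak{F}$, recalled in Section \ref{torsion}, contains all linear groups and all elementary amenable groups \cite{Kr}.

\begin{corollary}\label{main 4}
Suppose that $G$ has torsion, or has infinite finitistic flat dimension, or belongs to $\mathbf{LH}\mathfrak{F}$ and has infinite homological dimension. Then
\[
\lim_{n\to\infty}\frac{\alpha_G(n)}{n}=\frac12.
\]
\end{corollary}

We have not proved this limit for every group of infinite cohomological dimension. However, a countable group of infinite cohomological dimension to which Corollary \ref{main 4} does not apply would disprove a conjecture of Talelli \cite{T}; see Section \ref{problems}.

Finally, Theorem \ref{main 2} (1) is optimal among finite groups, and the logarithm in Theorem \ref{main 3} is needed at every prime. For $p=2$, the latter fact is known from Milgram's immersions \cite{Mi}.

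\begin{theorem}\label{main 5}
\begin{enumerate}
\item A finite group $G$ satisfies $\TC^n(G)=2n$ for all $n\ge1$ if and only if its cohomology is not periodic.
\item For every prime $p$,
\[
\frac14\le\limsup_{n\to\infty}\frac{2n-\TC^n(\Z_p)}{\log_pn}\le2(p^2-1).
\]
\end{enumerate}
\end{theorem}

Throughout, products of CW complexes carry the CW topology, which does not affect their homotopy types.

\section{Monotonicity}

In this section, we compute the eventual value of the sequence when $\cd(G)$ is finite, and deduce Theorem \ref{main 1}.

The map $B_nG\to BG$ is equivalent to the $n$-th Ganea fibration \cite[Lemma 2.3]{KM}, and the Lusternik-Schnirelmann category of $BG$ equals $\cd(G)$ \cite{EG}. Hence this map has a homotopy section for $n\ge\cd(G)$. Let $I$ be the augmentation ideal. The extension $0\to I\to\Z G\to\Z\to0$ defines the Berstein class $\mathfrak b\in H^1(G;I)$, and $\mathfrak b^d\ne0$ if $d=\cd(G)<\infty$ \cite{DR}. Let $G\times G$ act on $G$ by
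\begin{equation}\label{action}
(a,b)\cdot z=azb^{-1}.
\end{equation}
Then the same extension defines the canonical class $\mathfrak v\in H^1(G\times G;I)$ of Costa and Farber \cite{CF}. It is a zero-divisor, and its restriction to $G\times1$ is $\mathfrak b$.

The following bound has the shape of the wedge formula of Dranishnikov and Sadykov \cite{DS}, but the dimension of the spheres is unrestricted.

\begin{lemma}\label{wedge}
Let $G$ be a nontrivial group with $d=\cd(G)<\infty$, and let $W$ be a wedge of $n$-spheres with $n\ge2$. Then $\TC(BG\vee W)\le\max\{\TC(G),d+1\}$.
\end{lemma}

\begin{proof}
Put $K=BG$, $Y=K\vee W$ and $t=\max\{\TC(G),d+1\}\ge2$. By \cite{S}, it suffices to find a section of the $(t+1)$-fold fiberwise join $\Pi$ of the path fibration of $Y$. We have $Y\times Y=(K\times K)\cup Z$, where
\[
Z=(K\times W)\cup(W\times K)\cup(W\times W),\qquad(K\times K)\cap Z=K\vee K.
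\]
Since $t\ge\TC(G)$, the fibration $\Pi$ has a section over $K\times K$.

The space $K$ is a pointed homotopy retract of a $d$-dimensional complex $K'$ with one vertex, namely $B_dG$ with a maximal tree collapsed. So $Z$ is a homotopy retract of the complex $Z'$ defined in the same way from $K'$. Give weight $i$ to the $i$-cells of $K'$ and weight one to the $n$-cells of $W$, and add weights in products. Every cell of $Z'$ has weight at most $d+1$ and is attached to cells of smaller weight. Hence $\cat(Z)\le\cat(Z')\le d+1\le t$, and $\Pi$ has a section over $Z$.

The fiber of $\Pi$ is $(t-1)$-connected, and the cohomology of $K\vee K$ with any local coefficients vanishes above degree $d\le t-1$. Thus the two sections are vertically homotopic over $K\vee K$. After deforming one of them, they glue to a section of $\Pi$.
\end{proof}

\begin{proposition}\label{stable value}
If $G$ is nontrivial and $d=\cd(G)<n$, then $\TC^n(G)=\max\{\TC(G),d+1\}$.
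\end{proposition}

\begin{proof}
Note that $n\ge2$. Let $s\colon BG\to B_nG$ be a homotopy section. The module $\pi_n(B_nG)=H_n(E_nG)$ is an $(n+1)$-th syzygy of $\Z$, so it is projective. By the Eilenberg swindle, $\pi_n(B_nG\vee W_0)$ is free for some wedge $W_0$ of $n$-spheres. A basis of this module, together with $s$, gives a map $BG\vee W\to B_nG\vee W_0$ that is an isomorphism on $\pi_1$ and on the homology of universal covers. So $B_nG$ is a homotopy retract of $BG\vee W$, and Lemma \ref{wedge} gives the upper bound.

Since $BG$ is a homotopy retract of $B_nG$, we have $\TC^n(G)\ge\TC(G)$. Choose $1\ne g\in G$. The join of $n+1$ copies of $\{1,g\}$ is a sphere in $E_nG$, which defines a map $\sigma\colon S^n\to B_nG$. As $G$ is torsion-free, exactly one simplex of this sphere lies in the orbit of the simplex $(1,g,\ldots,g)$. Let $u\in H^n(B_nG;\Z)$ be the class dual to the corresponding cell. Then $\sigma^*u$ is a generator, while $s^*u=0$ because $n>d$. Therefore
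\[
(s\times\sigma)^*\bigl(\mathfrak v^d\,(1\times u-u\times1)\bigr)=\mathfrak b^d\times\sigma^*u\ne0.
\]
We have found a nonzero product of $d+1$ zero-divisors, so $\TC^n(G)\ge d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
We may assume that $G$ is nontrivial. By Proposition \ref{stable value}, it remains to show $\TC^n(G)\le\TC^{n+1}(G)$ for $n\le\cd(G)$. In this range $\TC^{n+1}(G)\ge n+1$, by \eqref{basic} if $n<\cd(G)$ and by Proposition \ref{stable value} if $n=\cd(G)$. We now argue as in \cite{KM}. By \cite[Theorem 3]{GCV}, an $r$-equivalence $X\to Y$ of connected complexes with $2\dim X\le r+\TC(Y)-1$ yields $\TC(X)\le\TC(Y)$. This applies to the $n$-equivalence $B_nG\to B_{n+1}G$.
\end{proof}

\section{Groups with maximal sequence}

In this section, we prove Theorem \ref{main 2} using modules whose tensor product is flat.

Let $J_kG$ denote the join of $k+1$ copies of $G$, with the action of $G\times G$ induced by \eqref{action}. It is a $k$-dimensional $(G\times G)$-CW complex whose isotropy groups are conjugate to subgroups of the diagonal. In particular, both factors of $G\times G$ act freely. The next lemma is essentially contained in \cite{FGLO1,FGLO2}.

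\begin{lemma}\label{equivariant}
If $\TC^n(G)\le k$, then there is a $(G\times G)$-map $E_nG\times E_nG\to J_kG$.
\end{lemma}

\begin{proof}
Suppose that the path fibration has a section over $U\subset B_nG\times B_nG$, and let $(e,e')\in E_nG\times E_nG$ lie over $U$. The lift of the assigned path starting at $e$ ends at $ze'$ for a unique $z\in G$. The function $(e,e')\mapsto z$ is locally constant and equivariant with respect to \eqref{action}. A partition of unity combines $k+1$ such functions into the required map.
\end{proof}

Let $\F$ be a field. Tensor products of $\F G$-modules are taken over $\F$, with the diagonal action. The tensor product of a free (resp.\ flat) module with any module is free (resp.\ flat). For permutation modules, the hypothesis of the next proposition corresponds to the condition on pairs of subgroups used by Grant, Lupton and Oprea \cite{GLO}.

\begin{proposition}\label{tensor}
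Suppose that there are $\F G$-modules $M_1$ and $M_2$ of flat dimension at least $n$, possibly infinite, such that $M_1\otimes M_2$ is flat. Then $\TC^n(G)=2n$.
\end{proposition}

\begin{proof}
There are modules $N_i$ with $H_n(G;N_i\otimes M_i)\cong\Tor_n^{\F G}(N_i,M_i)\ne0$. Replacing $M_i$ by $N_i\otimes M_i$, we may assume that $H_n(G;M_i)\ne0$. Let $\Gamma=G\times G$, let $M$ be the external tensor product of $M_1$ and $M_2$, and put $k=\TC^n(G)$. The map $H_n(B_nG;M_i)\to H_n(G;M_i)$ is onto, so by the K\"unneth formula the composite
\[
H^\Gamma_{2n}(E_nG\times E_nG;M)\to H^\Gamma_{2n}(J_kG;M)\to H_{2n}(\Gamma;M)
\]
is nonzero, where the first map comes from Lemma \ref{equivariant}. The module $M$ is flat over the diagonal, hence over the isotropy group $\Gamma_\sigma$ of every cell $\sigma$ of $J_kG$. So the isotropy spectral sequence
\[
E^1_{s,t}=\bigoplus_{[\sigma],\ \dim\sigma=s}H_t(\Gamma_\sigma;M)\Longrightarrow H^\Gamma_{s+t}(J_kG;M)
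\]
is concentrated in $t=0$ and $s\le k$. Thus $k\ge2n$, and equality holds by \eqref{basic}.
\end{proof}

\begin{lemma}\label{field}
Let $M$ be a $\Z$-free $\Z G$-module of finite flat dimension $d\ge1$. Then the $\F G$-module $M\otimes_\Z\F$ has flat dimension $d$ for some prime field $\F$.
\end{lemma}

\begin{proof}
A flat resolution of $M$ stays exact after tensoring with $\F$. Hence $\fd(M\otimes_\Z\F)\le d$, and $\Tor^{\F G}_d(N,M\otimes_\Z\F)=\Tor_d^{\Z G}(N,M)$ for every $\F G$-module $N$. The functor $\Tor_d^{\Z G}(-,M)$ is left exact and preserves filtered colimits. Suppose that it vanishes on all $\F G$-modules for all prime fields $\F$. Then it vanishes on $\Z$-torsion modules, and also on $\Z$-torsion-free modules, since these embed in $\Q G$-modules. So it is zero, contradicting $\fd(M)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
(1) Let $A\cong\Z_p\times\Z_p$ be a subgroup of $G$, and let $\F=\overline{\F}_p$. We use the following facts on the varieties of finite dimensional $\F A$-modules \cite[Chapter 5]{Be}. The variety of a module is a cone in $\F^2$, and every line occurs. Tensor product corresponds to intersection, and restriction to a subgroup corresponds to intersection with the associated $\F_p$-rational subspace. A module is free if and only if its variety is zero.

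Choose two lines that are not defined over $\F_p$ and lie in different orbits of $GL_2(\F_p)$. Let $N_1,N_2$ be modules with these varieties, and let $M_i=\F G\otimes_{\F A}N_i$. Since $\F A$ is self-injective and $N_i$ is not free, $\fd(N_i)=\infty$. Since $N_i$ is a summand of the restriction of $M_i$, also $\fd(M_i)=\infty$. By the Mackey formula, $M_1\otimes M_2$ is a direct sum of modules induced from the modules $N_1\otimes{}^gN_2$ over $A\cap gAg^{-1}$, where $g\in G$. If this intersection is a proper subgroup of $A$, then $N_1$ is free over it. Otherwise $g$ normalizes $A$, and $N_1$ and ${}^gN_2$ have different lines as varieties. In both cases $N_1\otimes{}^gN_2$ is free. Hence $M_1\otimes M_2$ is free, and Proposition \ref{tensor} applies.

(2), (3) In both cases, there is a $\Z$-free $\Z G$-module of finite flat dimension $d\ge2n$: take $\Z[G/H]$ in case (2), and a first syzygy of $M$ in case (3). By Lemma \ref{field}, some $\F G$-module has flat dimension $d$. Let $M_1$ be a $(d-n)$-th syzygy of it, so that $\fd(M_1)=n$. Let $M_2$ be the $n$-th syzygy in a free resolution $P_*$ of the trivial module $\F$. The flat dimension of $\F$ bounds that of every $\F G$-module, so $\fd(M_2)\ge d-n\ge n$. Finally, $M_1\otimes M_2$ is the $n$-th syzygy in the free resolution $M_1\otimes P_*$ of $M_1$, so it is flat. Now apply Proposition \ref{tensor}.
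\end{proof}

\section{Groups with torsion}\label{torsion}

In this section, we prove Theorem \ref{main 3} and Corollary \ref{main 4} using Morava $E$-theory.

Fix a prime $p$, and put $N=p^2-1$ and $V=\Z_p\times\Z_p$. For $m\ge1$, let $\Lambda_m$ be the $(2m-2)$-skeleton of the infinite lens space $S^\infty/\Z_p$ with its standard cell structure, and let $\widetilde\Lambda_m$ be its preimage in $S^\infty$. We shall deduce Theorem \ref{main 3} from the following statement of Borsuk-Ulam type.

\begin{proposition}\label{BU}
There is a constant $C$, depending only on $p$, with the following property. Let $X$ be a $V$-CW complex of dimension at most $2k-2$ on which both factors of $V$ act freely. If there is a $V$-map $\widetilde\Lambda_m\times\widetilde\Lambda_m\to X$, then
\[
k\ge2m-N\log_pm-C.
\]
\end{proposition}

The use of a height two theory for such questions comes from \cite{Da}, and for odd primes from \cite{M}. Those papers treat axial maps, where only one isotropy group occurs and the obstruction is a power of an Euler class. Here $p-1$ different isotropy groups may occur at once. We shall separate their contributions, and assemble them into a rational function of degree $O(m)$ which is almost invariant under the Morava stabilizer group. We then show that the degree of such a function is exponentially large in $2m-k$.

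We first set up the algebra. Let $\F=\F_{p^2}$, and let $W$ be its ring of Witt vectors. Let $\E$ be the Morava $E$-theory of the Honda formal group of height two over $\F$. It is an even periodic commutative ring spectrum with $\E^0=W[[u_1]]$, and its formal group law $F$ is the universal deformation. The automorphism group $\mathbb S$ of the Honda formal group is the unit group of the maximal order in the quaternion division algebra over $\Q_p$. It acts on $\E$ by ring maps, and $W$-linearly on $\E^0$ \cite{GH,LT}. Each $g\in\mathbb S$ lifts to an isomorphism $\tilde g$ between $F$ and $g_*F$, and $g$ acts on Euler classes of line bundles through this change of coordinate.

Regard $V$ as a subgroup of $\T=S^1\times S^1$. Put $S=\E^0(B\T)=\E^0[[x,y]]$ and $\mathfrak a=(x,y)\subset S$. Let $D$ be the universal quotient of $S/([p](x),[p](y))$ over which
\begin{equation}\label{level}
\prod_{0\le i,j<p}\bigl(t-([i](x)+_F[j](y))\bigr)\quad\text{divides}\quad[p](t).
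\end{equation}
Drinfeld \cite[Proposition 4.3]{Dr} proved that $D$ is a two-dimensional regular local ring with maximal ideal $\m=(x,y)$, and that it is finite and free over $\E^0$. Its residue field is $\F$. Condition \eqref{level} does not depend on the coordinate, so $\mathbb S$ acts on $D$.

Let $K$ be the fraction field of $D$, and let $v$ be the $\m$-adic valuation on $K$. We write $\bar h\in\gr D=\F[x,y]$ for the initial form of $h\in D$. The residue field of $v$ is $\F(z)$, where $z=x/y$. Since $[p](t)$ has Weierstrass degree $p^2$, the quotient in \eqref{level} is a unit. Comparing linear terms, we get
\begin{equation}\label{v(p)}
v(p)=N.
\end{equation}

For $1\le a\le p-1$, let $L_a=\langle(1,a)\rangle\subset V$. The character $\chi_a(s,t)=s^at^{-1}$ of $\T$ is trivial on $L_a$, and its Euler class is $\ell_a=[a](x)-_Fy$. The set
\[
\Sigma=\{x,y,\ell_1,\ldots,\ell_{p-1}\}
\]
consists of prime elements of $D$ whose initial forms are linear and pairwise nonproportional. Every $g\in\mathbb S$ multiplies each of them by a unit.

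Now fix $X$ and a $V$-map as in Proposition \ref{BU}. We assume that $k\le2m-1$, since otherwise there is nothing to prove.

\begin{lemma}\label{splitting}
There are $\mathbb S$-equivariant $D$-linear maps
\[
\theta_a\colon\m^k\to D/(x^m,y^m)\qquad(1\le a\le p-1)
\]
such that $\sum_a\theta_a$ is the natural map, $\theta_a(\ell_a^k)=0$, and $\theta_a(\m^{2m-1})=0$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_m$. Its Atiyah-Hirzebruch spectral sequence is concentrated in even degrees. It shows that $\E^1(\Lambda)=0$, and that $\E^0(\Lambda)=\E^0[x]/(x^m,[p](x))$ is an iterated extension of $\E^0$ and copies of $\E^0/p$. This module has projective dimension at most one. In the K\"unneth spectral sequence \cite[Theorem IV.4.1]{EKMM}, the term $\Tor_1$ contributes only to odd degrees, and so
\[
\E^0(\Lambda\times\Lambda)=S/(x^m,y^m,[p](x),[p](y)).
\]
Hence there is an $\mathbb S$-equivariant map of $S$-algebras $\rho\colon\E^0(\Lambda\times\Lambda)\to D/(x^m,y^m)$.

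Put $d=2k-2$. The nontrivial isotropy groups of $X$ are among the $L_a$, so the non-free part of $X$ is the disjoint union of the fixed sets $X^{L_a}$. Let $X_a=EV\times_VX^{L_a}$. The Borel construction $EV\times_VX$ is obtained from $\coprod_aX_a$ by attaching products of $EV$ with disks of dimension at most $d$. So, relative to $\coprod_aX_a$, it is homotopy equivalent to a complex $X'$ obtained from $\coprod_aX_a$ by attaching cells of dimension at most $d$. Consequently
\[
X'/X'^{(d)}=\bigvee_aX_a/X_a^{(d)},\qquad\E^0(X',X'^{(d)})=\bigoplus_a\E^0(X_a,X_a^{(d)}).
\]
Let $\epsilon_a$ be the projection onto the $a$-th summand. It is $\E^0(X')$-linear, and it is induced by a self-map of the wedge.

Let $q\colon X'\to B\T$ be a cellular approximation of the natural map. The given $V$-map induces $f\colon\Lambda\times\Lambda\to X'$ such that $qf$ is homotopic to the standard map. Since $\E^0(B\T,B\T^{(d)})=\mathfrak a^k$, we can form the composite
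\[
\tau_a\colon\mathfrak a^k\xrightarrow{\epsilon_aq^*}\E^0(X',X'^{(d)})\to\E^0(X')\xrightarrow{f^*}\E^0(\Lambda\times\Lambda)\xrightarrow{\rho}D/(x^m,y^m).
\]
The maps $\tau_a$ are $S$-linear and $\mathbb S$-equivariant, and their sum is the natural map.

Apart from $\rho$, the map $\tau_a$ is induced by a map $\Lambda\times\Lambda\to B\T/B\T^{(d)}$. This map deforms into the $(4m-4)$-skeleton, so $\tau_a(\mathfrak a^{2m-1})=0$.

Next, $\ell_a^k$ is pulled back from $\E^0(\CP^\infty,\CP^{k-1})$ by a cellular approximation of $B\chi_a$. The composite $X_a\to B\T\to\CP^\infty$ classifies a line bundle pulled back from $X^{L_a}/V$, which has dimension at most $d$. Hence it is homotopic to a cellular map into $\CP^{k-1}$. A cellular homotopy keeps $X_a^{(d)}$ in the $(d+1)$-skeleton of $\CP^\infty$, which is again $\CP^{k-1}$. Therefore $\ell_a^k$ maps to zero in $\E^0(X_a,X_a^{(d)})$, and $\tau_a(\ell_a^k)=0$.

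Since $x,y$ is a regular sequence in both $S$ and $D$, we have $\mathfrak a^k\otimes_SD=\m^k$. So $\tau_a$ induces the required map $\theta_a$.
\end{proof}

To convert the maps $\theta_a$ into a function, we use the Cousin complex
\begin{equation}\label{Cousin}
0\to D\to K\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K/D_{\mathfrak p}\to\mathcal H\to0.
\end{equation}
Since $D$ is regular, this complex is exact and $\mathcal H$ is the injective hull of $\F$ \cite{Sh}. Automorphisms of $D$ act on it. For $f\in\Sigma$, let $r_f$ denote the composite $K\to K/D_{(f)}\to\mathcal H$. It is $D$-linear and $\mathbb S$-equivariant.

\begin{lemma}\label{residue}
\begin{enumerate}
\item Let $f\in\Sigma$ and $i\ge1$, and let $b\in D$ be prime to $f$. Then $h\mapsto r_f(h/(f^ib))$ is an isomorphism from $D/(f^i,b)$ onto the submodule of $\mathcal H$ annihilated by $(f^i,b)$.
\item Let $j\ge1$. Suppose that $\Psi\in K$ has poles only along elements of $\Sigma$, each of order at most $j+1$, and that $\m^jr_f(\Psi)=0$ for all $f\in\Sigma$. Then $v(\Psi)\ge-j-1$.
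\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is well defined because $r_f$ kills $D_{(f)}$ and $f^{-i}D$. If $r_f(h/(f^ib))=0$, then by the exactness of \eqref{Cousin}, some $h'/f^i$ with $h'\in D$ has the same image in $K/D_{(f)}$ as $h/(f^ib)$. The difference lies in $b^{-1}D$, so $h\in(f^i,b)$. Thus the map is injective. Its source and target have the same length by Matlis duality.

(2) Suppose that $v(\Psi)=-s$ with $s\ge j+2$. Let $f\in\Sigma$ be a pole of order $i$, and write $\Psi=h/(f^ib)$, where $h\in D$ and $b$ is a product of other elements of $\Sigma$. Since $\bar f^i$ and $\bar b$ are coprime, they generate the initial ideal of $(f^i,b)$. By (1), $h\m^j\subset(f^i,b)$. Hence $\bar h$ multiplies every form of degree $s-2$ into $(\bar f^i,\bar b)$. The algebra $\F[x,y]/(\bar f^i,\bar b)$ satisfies Poincar\'e duality with top degree $i+v(b)-2$, and $\deg\bar h=i+v(b)-s$. So $\bar h=\alpha\bar f^i+\beta\bar b$ for some forms $\alpha,\beta$. Here $\beta$ has degree $i-s<0$, so $\beta=0$.

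Thus the initial form of $\Psi$ has no pole along $\bar f$. As this holds for every $f$, the initial form is a nonzero polynomial of degree $-s<0$, which is absurd.
\end{proof}

\begin{lemma}\label{function}
There is $\phi\in K$ with $v(\phi)\ge0$ and the following properties.
\begin{enumerate}
\item $v(g\phi-\phi)\ge2m-k-1$ for every $g\in\mathbb S$.
\item The residue class of $\phi$ in $\F(z)$ is a nonconstant rational function of degree at most $(p-1)k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=(xy)^{-m}$ and $c=r_x(\omega)$. By Lemma \ref{residue} (1), the annihilator of $c$ is $(x^m,y^m)$, which contains $\m^{2m-1}$. Since $\mathcal H$ is injective, there are $c_a\in\mathcal H$ with
\begin{equation}\label{c_a}
hc_a=\theta_a(h)c\qquad(h\in\m^k).
\end{equation}
The element $c-\sum_ac_a$ is killed by $\m^k$. Adding it to $c_1$, we may assume that $\sum_ac_a=c$.

By Lemma \ref{splitting}, $c_a$ is killed by $\ell_a^k$ and by $\m^{2m-1}$. So Lemma \ref{residue} (1) gives $\xi_a\in\ell_a^{-k}y^{-(2m-1)}D$ with $r_{\ell_a}(\xi_a)=c_a$. By the exactness of \eqref{Cousin}, there is $\Psi\in K$ such that
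\[
\Psi-\xi_a\in D_{(\ell_a)}\quad\text{for all }a,\qquad\Psi+\omega\in D_{(x)},
\]
and $\Psi$ has no poles other than $x$ and the $\ell_a$. We have $r_{\ell_a}(\Psi)=c_a$ and $r_x(\Psi)=-c$. Lemma \ref{residue} (2) with $j=2m-1$ gives $v(\Psi)\ge-2m$. Put $\phi=\Psi/\omega$, so that $v(\phi)\ge0$.

(1) Write $g\omega=\varepsilon\omega$ with $\varepsilon\in D^\times$. Then $gc=\varepsilon c$. For $h\in\m^k$, equation \eqref{c_a} and the equivariance of $\theta_a$ give
\[
(gh)(gc_a)=\theta_a(gh)\,\varepsilon c=(gh)\,\varepsilon c_a.
\]
Hence $\m^k(gc_a-\varepsilon c_a)=0$. The element
\[
\Psi'=g\Psi-\varepsilon\Psi=g(\Psi+\omega)-\varepsilon(\Psi+\omega)
\]
has poles only along the $\ell_a$, of order at most $k$, and $r_{\ell_a}(\Psi')=gc_a-\varepsilon c_a$. Lemma \ref{residue} (2) with $j=k$ gives $v(\Psi')\ge-k-1$. Since $g\phi-\phi=\Psi'/(\varepsilon\omega)$, the first property follows.

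(2) Let $Q=\prod_a\ell_a^k$. Both $x^mQ\Psi$ and $y^mQ(\Psi+\omega)$ lie in $D$, so
\[
Q\phi\in y^mD,\qquad Q(\phi+1)\in x^mD.
\]
Let $A\in\F[x,y]$ be the class of $Q\phi$ in degree $v(Q)=(p-1)k$. Then $y^m$ divides $A$, and $x^m$ divides $A+\bar Q$. The residue class of $\phi$ is $A/\bar Q$, and $\bar Q$ is prime to $xy$. So this function takes the value $0$ at $z=\infty$ and the value $-1$ at $z=0$, and its degree is at most $(p-1)k$.
\end{proof}

The next lemma does not involve $X$, $m$ or $k$. The last paragraph of its proof is a computation familiar from the theory of the de Rham-Witt complex.

\begin{lemma}\label{rigidity}
There are $g\in\mathbb S$ and an integer $\delta>0$ with the following property. If $\phi\in K$ satisfies $v(\phi)\ge0$ and $v(g\phi-\phi)\ge\delta+Ne$ for an integer $e\ge0$, then the residue class of $\phi$ lies in $\F(z^{p^e})$.
\end{lemma}

\begin{proof}
An element of $\mathbb S$ acting trivially on $\E^0$ lifts to an automorphism of $F$. Over $\F((u_1))$, the formal group law $F$ has height one, so its only endomorphisms are the $p$-adic integers. Hence such an element lies in $\Q_p$. Let $\varpi$ be an element of the maximal order with $\varpi^2=p$. No positive power of $\exp(p^2\varpi)$ lies in $\Q_p$, so all of these powers act nontrivially on $\E^0\subset D$. Since $D/\m^{N+2}$ is finite, one of them acts trivially on $D/\m^{N+2}$. We take it as $g$, and put $\eta=gz-z$ and $\delta=v(\eta)$. Then $\delta>N$, and we will see below that $\delta$ is finite.

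Let $\mathcal O$ be the completion of the valuation ring of $v$. The automorphism $g$ extends to $\mathcal O$, and acts trivially on the graded ring associated with $v$. Let $\mathcal C\subset\mathcal O$ be the closure of $W[z]_{(p)}$. It is a complete discrete valuation ring with uniformizer $p$ and residue field $\F(z)$. By \eqref{v(p)}, $\mathcal O$ is totally ramified over $\mathcal C$ of degree $N$, which is prime to $p$. Hence
\[
\mathcal O=\bigoplus_{0\le i<N}\mathcal C\pi^i,\qquad\pi^N=pu,\quad u\in\mathcal C^\times.
\]
Extend the derivation $\partial=d/dz$ of $\mathcal C$ to $\mathcal O$ by $\partial\pi=\pi\,\partial u/(Nu)$. It preserves every summand $\mathcal C\pi^i$, so $v(\partial h)\ge v(h)$ for all $h\in\mathcal O$.

For $j\ge1$, we have $v(\eta^j/j!)\ge\delta+(j-1)(\delta-N)$. So the Taylor series
\[
g'(h)=\sum_{j\ge0}\frac{\eta^j}{j!}\,\partial^jh
\]
defines a continuous ring endomorphism of $\mathcal O$. It agrees with $g$ on $W[z]$, hence on $\mathcal C$. Both $g'\pi$ and $g\pi$ are $N$-th roots of $p\,g(u)$ congruent to $\pi$ modulo $\pi^2$, so they are equal. Thus $g=g'$. In particular $\eta\ne0$, because $g$ acts nontrivially. The term with $j=1$ has smaller valuation than the later terms, so
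\[
v(g\phi-\phi)=\delta+v(\partial\phi).
\]
The hypothesis therefore says that $\partial\phi\in p^e\mathcal O$.

Let $\phi_0\in\mathcal C$ be the component of $\phi$ in the summand with $i=0$. It has the same residue class as $\phi$, and $\partial\phi_0\in p^e\mathcal C$. Let $\mathcal C'$ be the closure of $W[z^{p^e}]_{(p)}$. Then $\mathcal C$ is free over $\mathcal C'$ with basis $1,z,\ldots,z^{p^e-1}$, and $z\partial\mathcal C'\subset p^e\mathcal C'$. Writing $\phi_0=\sum_i\psi_iz^i$ in this basis, we obtain
\[
0\equiv z\partial\phi_0\equiv\sum_ii\psi_iz^i\pmod{p^e}.
\]
Hence $p$ divides $\psi_i$ for $0<i<p^e$, and the residue class of $\phi_0$ lies in $\F(z^{p^e})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BU}]
Take $\delta$ as in Lemma \ref{rigidity}, and put $C=\delta+3N+1$. We may assume that $2m-k-1\ge\delta$. Let $e=\lfloor(2m-k-1-\delta)/N\rfloor$. By Lemmas \ref{function} and \ref{rigidity}, the field $\F(z^{p^e})$ contains a nonconstant function of degree at most $(p-1)k$ in $z$. Hence $p^e\le(p-1)k<p^2m$, and
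\[
2m-k-1-\delta<N(e+1)<N\log_pm+3N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 3}]
Choose an embedding $\Z_p\subset G$, and put $m=\lfloor n/2\rfloor+1$ and $k=\lceil\TC^n(G)/2\rceil+1$. The free $\Z_p$-complex $\widetilde\Lambda_m$ has dimension at most $n$, and $E_nG$ is $(n-1)$-connected. So there is a $\Z_p$-map $\widetilde\Lambda_m\to E_nG$. By Lemma \ref{equivariant}, we get a $V$-map $\widetilde\Lambda_m\times\widetilde\Lambda_m\to J_{2k-2}G$. Since $n/2<m\le n$, Proposition \ref{BU} yields
\[
\TC^n(G)\ge2k-3\ge2n-2N\log_pn-2C-3.\qedhere
\]
\end{proof}

Recall from \cite{Kr} that $\mathbf H\mathfrak F$ is the smallest class which contains the finite groups, and contains every group acting on a finite dimensional contractible CW complex with isotropy groups in the class. A group belongs to $\mathbf{LH}\mathfrak F$ if its finitely generated subgroups belong to $\mathbf H\mathfrak F$.

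\begin{proof}[Proof of Corollary \ref{main 4}]
In the first two cases, Theorems \ref{main 2} and \ref{main 3} together with \eqref{basic} give $\TC^n(G)/n\to2$, which implies $\alpha_G(n)/n\to1/2$.

We reduce the third case to these by an argument of Petrosyan \cite{P}. Suppose that $G\in\mathbf{LH}\mathfrak F$ is torsion-free and has finitistic flat dimension $f<\infty$. Since $\fd(\Z[G/H])=\hd(H)$, every subgroup $H$ with $\hd(H)<\infty$ satisfies $\hd(H)\le f$. If $H$ acts on a finite dimensional contractible complex with isotropy groups of homological dimension at most $f$, then $\hd(H)$ is finite, hence at most $f$. By transfinite induction, every subgroup of $G$ in $\mathbf H\mathfrak F$ has homological dimension at most $f$. Homology commutes with directed unions, so $\hd(G)\le f$. Thus a group in the third case falls under one of the first two.
\end{proof}

\section{Sharpness of the estimates}

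In this section, we obtain two upper bounds and prove Theorem \ref{main 5}.

Recall that a finite group has periodic cohomology if and only if it contains no $\Z_p\times\Z_p$, or equivalently, if its Sylow subgroups are cyclic or generalized quaternion \cite[Section VI.9]{Br}. The reduction to a fundamental class in the next proof follows the treatment of abelian fundamental groups in \cite{CV}.

\begin{proposition}\label{periodic}
Let $G$ be a finite group with periodic cohomology. If $m$ is a sufficiently large power of $2$ and $n=4m-1$, then $\TC^n(G)<2n$.
\end{proposition}

\begin{proof}
By \cite[Theorem 7]{CF}, a complex of dimension $n\ge2$ has topological complexity less than $2n$ if and only if $\mathfrak v^{2n}$ vanishes on its square. By transfer, it suffices to show that $\mathfrak v^{2n}$ vanishes on $E_nG/P\times E_nG/P$ for every Sylow subgroup $P$. The group $P$ embeds in $S^3$, so it acts freely on the unit sphere $S^n\subset\mathbb H^m$, and there is a $P$-map $E_nG\to S^n$. Hence it suffices to show that $\mathfrak v^{2n}$ vanishes on the closed orientable manifold $M=S^n/P\times S^n/P$.

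Let $Z$ be the center of $P$, and let $\Gamma$ be the quotient of $P\times P$ by the diagonal copy of $Z$. The map $\Gamma\to G$ given by $(a,b)\mapsto ab^{-1}$ is $(P\times P)$-equivariant. So, over $P\times P$, the class $\mathfrak v$ is the image of the Berstein class of $\Gamma$ under a change of coefficients. Since $\pi_1(M)\to\Gamma$ is onto, Poincar\'e duality reduces the claim to showing that $[M]$ maps to zero in $H_{2n}(\Gamma;\Z)$. If $P$ is cyclic, then $\Gamma\cong P$ and this homology group is zero.

Let $P$ be generalized quaternion, and let $R$ be the image of $H^*(\Gamma;\Z)\to H^*(P\times P;\Z)$. Let $\zeta\in R$ be the Euler class of the real representation $\mathbb H$ of $\Gamma$, with the action \eqref{action}. Up to sign, $\zeta=u_1-u_2$, where $u_1,u_2$ come from a generator of $H^4(BS^3;\Z)$ on the two factors. The only maximal elementary abelian subgroup of $P\times P$ is $Z\times Z$. Its image in $\Gamma$ has order two, and $\zeta$ restricts nontrivially to that image. So for every $r\in R$ of degree $j>0$, either $r^4$ or $r^4-\zeta^j$ restricts to zero on $Z\times Z$. By Quillen's theorem \cite{Q}, this element is nilpotent modulo $2$, hence nilpotent, as it is $2$-power torsion. Thus $R$ is integral over $\Z[\zeta]$. It is a finitely generated ring by the Evens-Venkov theorem \cite[Section 4.2]{Be}, so it is a finite $\Z[\zeta]$-module.

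We have $H^i(-;\Q/\Z)\cong H^{i+1}(-;\Z)$ for finite groups and $i>0$. Hence there is a constant $c\ge2$, independent of $m$, such that for large $m$ every class in $H^{2n}(\Gamma;\Q/\Z)$ becomes divisible by $\zeta^{2m-c}$ over $P\times P$. On $M$, we have $u_1^m=u_2^m=0$, so
\[
\zeta^{2m-c}=\sum_{0<a<c}\pm\binom{2m-c}{m-a}u_1^{m-a}u_2^{m-c+a}.
\]
By Kummer's theorem, these binomial coefficients are divisible by $|P|$ when $m$ is a large power of $2$. Then $\zeta^{2m-c}=0$ on $M$. So every class in $H^{2n}(\Gamma;\Q/\Z)$ vanishes on $M$, and $[M]$ maps to zero.
\end{proof}

For the second bound, we recall the stable cohomotopy Euler class of a real vector bundle $\xi$ over a finite complex $M$. It lies in $\pi^0(M^{-\xi})$. If it vanishes and $\dim M<2(\operatorname{rank}\xi-1)$, then $\xi$ has a nowhere zero section \cite[Part II, Section 4]{CJ}. The link between such sections and the topological complexity of lens spaces is due to Gonz\'alez \cite{Go}.

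\begin{proposition}\label{lens}
For every prime $p$ and every even $t\ge2$, there is $n$ with $t+1<n<p^{4t+3}$ and $\TC^n(\Z_p)\le2n-t$.
\end{proposition}

\begin{proof}
Let $R$ be the $t$-th Postnikov section of the sphere spectrum, and let $V=\Z_p\times\Z_p$. The reduced cohomology of $BV$ with any constant coefficients is killed by $p$. So $p^{t+1}$ kills $R^i(BV)$ for $i>0$, and $q=p^t$ kills the group $[BV,BSL_1R]$, which contains the obstructions to $R$-orientability. Moreover, any product of $t+1$ classes in the kernel of $R^*(BV)\to H^*(BV;\Z)$ is zero.

Let $\lambda_1,\lambda_2$ be the complex line bundles over $BV$ given by the two factors, and put $\lambda=\lambda_1\otimes\lambda_2^{-1}$. The bundles $q\lambda_1$, $q\lambda_2$ and $q\lambda$ have $R$-orientations lifting their integral orientations. Let $a,b,c\in R^{2q}(BV)$ be their Euler classes. Since $q$ is a power of $p$, the class $\nu=c-(a-b)$ maps to zero in integral cohomology, so $\nu^{t+1}=0$. Put $s=p^{2t+1}$. Then $p^{t+1}$ divides $\binom si$ for $1\le i\le t$, and hence $c^s=(a-b)^s$.

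Put $j=s(p^{t+1}-1)$, $m=q(j+1)$ and $n=2m-1$. Then $t+1<n<p^{4t+3}$. Let $M=S^n/\Z_p\times S^n/\Z_p$. On $M$, we have $a^{j+1}=b^{j+1}=0$, since each class is pulled back from a complex of dimension less than its degree. By Kummer's theorem, $p^{t+1}$ divides $\binom{2j}j$. Therefore, on $M$,
\[
c^{2j}=(a-b)^{2j}=\pm\binom{2j}{j}a^jb^j=0.
\]
So the $R$-theory Euler class of $(2m-2q)\lambda$ vanishes on $M$. The same then holds for $k\lambda$, where $k=n-t/2\ge2m-2q$.

The spectrum $M^{-k\lambda}$ has dimension $t$, so $\pi^0(M^{-k\lambda})\to R^0(M^{-k\lambda})$ is injective. Since $2n<2(2k-1)$, the bundle $k\lambda$ has a nowhere zero section over $M$. This gives the middle one of the $V$-maps
\[
E_n\Z_p\times E_n\Z_p\to S^n\times S^n\to S^{2k-1}\to J_{2k-1}\Z_p.
\]
The outer maps exist by connectivity, as the quotient of $V$ by the diagonal acts freely on $S^{2k-1}$. Hence the covering $E_n\Z_p\times_{\Z_p}E_n\Z_p\to B_n\Z_p\times B_n\Z_p$ has sectional category at most $2k-1$. By \cite[Propositions 3.3 and 3.6]{KM}, $\TC^n(\Z_p)$ exceeds this sectional category by at most one. Thus $\TC^n(\Z_p)\le2k=2n-t$.
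\end{proof}

\begin{proof}[Proof of Theorem \ref{main 5}]
Part (1) follows from Theorem \ref{main 2} (1) and Proposition \ref{periodic}. Part (2) follows from Theorem \ref{main 3} and Proposition \ref{lens}.
\end{proof}

\section{Further problems}\label{problems}

In this section, we list three questions that our methods leave open.

A group of infinite cohomological dimension that is not covered by Corollary \ref{main 4} is torsion-free and has finite finitistic flat dimension. Suppose that such a group $G$ is countable. Then flat $\Z G$-modules have projective dimension at most one \cite{Si}, so the finitistic projective dimension of $\Z G$ is finite as well. Talelli \cite{T} conjectured that every group with this property has a finite dimensional classifying space for proper actions. For a torsion-free group, that would mean $\cd(G)<\infty$. So her conjecture implies an affirmative answer to the following problem for countable groups.

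\begin{problem}
Does $\alpha_G(n)/n$ converge to $1/2$ for every group $G$ of infinite cohomological dimension?
\end{problem}

For finite groups with periodic cohomology, Proposition \ref{periodic} is much weaker than what Proposition \ref{lens} gives for $\Z_p$.

\begin{problem}
Is $2n-\TC^n(G)$ unbounded for every finite group $G$ with periodic cohomology?
\end{problem}

Kishimoto and Minowa also consider the sequential topological complexities $\TC_r(B_nG)$. The proof of Theorem \ref{main 3} uses rational functions of one variable, and it does not extend directly to $r\ge3$.

\begin{problem}
Is $\TC_r(B_nG)=rn-O(\log n)$ for every $r\ge3$ and every group $G$ with torsion?
\end{problem}

\end{document}
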